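# Constructive description of Hardy–Sobolev spaces on nonsmooth convex domains, and its failure on a smooth pseudoconvex domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe Hardy–Sobolev spaces, for all $0<p<\infty$, by the rate of polynomial approximation on a class of convex domains in $\mathbb C^n$ that may have flat pieces and edges. The class contains all Dini-smooth convex domains, and the Dini condition is optimal. On a larger class the description is equivalent to Bernstein's inequality. We also construct a smooth pseudoconvex domain whose extremal function is comparable to the distance, but on which the description fails for every $p>2$.

*Keywords:* Hardy–Sobolev spaces, polynomial approximation, convex domains, Siciak extremal function. *MSC:* 32E30, 41A10.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain and $K=\overline\Omega$. The Hardy–Sobolev space $H^l_p(\Omega)$ consists of the holomorphic functions whose derivatives of order at most $l$ lie in $H^p(\Omega)$. We ask on which domains this space is described by the existence of polynomials $P_k$ of degree at most $2^k$ with
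$$\int_{\partial\Omega}\Big(\sum_{k}2^{2lk}|f-P_k|^2\Big)^{p/2}d\sigma<\infty. \tag{1.1}$$

In one variable this goes back to Dyn'kin [4]. For $1<p<\infty$, Rotkevich obtained the description on strongly convex $C^3$ domains [15] and then on strictly pseudoconvex Runge domains of class $C^2$ [17]. He treated Besov spaces in [16]. For uniform approximation see Shirokov [18, 19].

We use neither curvature nor differentiability of the boundary. Let $\Omega$ be convex, and let $D$ be the closed unit ball of an arbitrary complex norm on $\mathbb C^n$. For small $r>0$ put $L_r=\{x:x+rD\subset K\}$, and let $\theta(r)$ be the least $\theta\ge0$ with
$$K\subset L_r+(1+\theta^2)rD .$$
We consider the following conditions, each required for some choice of $D$:
$$\text{(D)}\quad\int_0\frac{\theta(r)}{r}\,dr<\infty,\qquad\qquad \text{(LD)}\quad\int_0\frac{\theta(r)}{r\log(1/r)}\,dr<\infty .$$
Condition (D) holds if the unit normal is Dini continuous. It also holds for products of such domains, and for $K=K_0+D$ with $K_0$ any compact convex set. Our results are these.

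1. Under (D), condition (1.1) describes $H^l_p(\Omega)$ for all $0<p<\infty$ and $l\ge1$. The same is true on the Triebel–Lizorkin and Besov scales, including the Hölder classes (Theorem 5.1).
2. Under (LD), every $f\in H^l_p(\Omega)$ satisfies (1.1). The converse holds if and only if $K$ admits Bernstein's inequality
$$\max_K|\nabla P|\le C\deg P\,\max_K|P| \tag{B}$$
(Theorem 5.1). For every non-Dini modulus of continuity of the normal, the converse can fail (Theorem 5.2).
3. In terms of the Siciak extremal function, (B) reads $V_K\lesssim\operatorname{dist}(\cdot,K)$. For convex $K$ the opposite inequality is automatic on bounded sets. This suggests $V_K\asymp\operatorname{dist}(\cdot,K)$ as the criterion for general domains. That is false: there is a $C^\infty$ pseudoconvex domain in $\mathbb C^2$ with this property on which the description fails for all $p>2$ and all $l$ (Theorem 5.3).

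We do not know whether (LD) can be omitted in the second statement. Our positive results do not cover the nonconvex domains of [17].

The main tool is an analogue of the de la Vallée Poussin means of degree $N$ that is localized at distance $1/N$ in all directions, including the complex tangential ones. Plurisubharmonic minorants of support functions, which enter its construction, were studied by Momm [12]. The iteration in Section 4.2 resembles McKissick's construction [11]. The counterexample combines the twist of the worm domain [3] with potentials of the kind used by Sibony [20] and Fornæss–Sibony [5].

Section 2 fixes notation and the function spaces. Section 3 derives an exponential representation from the Cauchy–Leray–Fantappiè formula. Section 4 constructs the localized operators, and Section 5 contains the main theorems. The pseudoconvex example is built in Appendix A.

## 2. Main notations and definitions

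Let $n\ge2$ and $\langle z,\zeta\rangle=\sum z_j\zeta_j$. We write $B$ for the closed Euclidean unit ball, $\mathcal P_N$ for the holomorphic polynomials of degree at most $N$, and $H(\Omega)$ for the holomorphic functions on $\Omega$. Put $\|f\|_S=\sup_S|f|$ and $\|f\|_p=\|f\|_{L^p(\partial\Omega,\sigma)}$, where $\sigma$ is surface measure. The signs $\lesssim$ and $\asymp$ denote inequalities up to constants.

The extremal function is $V_K=\sup_P(\deg P)^{-1}\log(|P|/\|P\|_K)$. By Taylor's formula and Cauchy's inequalities, (B) is equivalent to
$$\|P\|_{K+tB}\le e^{C_0Nt}\|P\|_K,\qquad P\in\mathcal P_N,\ t>0. \tag{2.1}$$

We use Hörmander's theorem [8, Theorem 4.4.2]. If $u$ is plurisubharmonic on a pseudoconvex domain and $g$ is a $\bar\partial$-closed $(0,1)$-form there, then $\bar\partial v=g$ has a solution with
$$\int|v|^2e^{-2u}(1+|\zeta|^2)^{-2}\le\int|g|^2e^{-2u}, \tag{2.2}$$
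provided the right side is finite.

Except in Theorem 5.3 and the appendix, $\Omega$ is convex. After a translation and a dilation, $B\subset K$. For a compact convex set $L$ put $h_L(\zeta)=\max_{z\in L}\operatorname{Re}\langle z,\zeta\rangle$, and set
$$h=h_K,\qquad \tau=h_D,\qquad E(z,\zeta)=h(\zeta)-\operatorname{Re}\langle z,\zeta\rangle .$$
Then $E\ge0$ for $z\in K$. The function $\tau$ is a complex norm, so $\log\tau$ is plurisubharmonic. The definition of $\theta$ gives
$$h-(1+\theta(r)^2)\,r\tau\le h_{L_r}\le h-r\tau. \tag{2.3}$$

**Lemma 2.1.** *The function $\theta$ is nondecreasing. If the outer unit normal $\mathbf n$ has modulus of continuity $\omega$ and $D=B$, then $\theta(r)\le2\omega(3r)$ for small $r$.*

*Proof.* The first claim follows from $(1-t)K+tL_r\subset L_{tr}$ for $0<t<1$.

Let $\theta=2\omega(3r)\le1$, $z\in\partial\Omega$ and $|x+(1+\theta^2)r\mathbf n(z)|\le r$. Then $|x|\le3r$ and
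$$-2(1+\theta^2)r\;x\cdot\mathbf n(z)\ge|x|^2+2\theta^2r^2\ge2\sqrt2\,\theta r|x| .$$
So $x\cdot\mathbf n<0$ at all boundary points within distance $3r$ of $z$. The segment $[z,z+x]$ therefore enters $\Omega$ and cannot leave it. Hence $z-(1+\theta^2)r\mathbf n(z)\in L_r$. ∎

The other examples in the introduction follow directly from the definition. For a product take the product of the unit balls. For $K=K_0+D$ we have $\theta=0$.

### 2.1. Hardy spaces

The space $H^p(\Omega)$ is defined by $\sup_{r<1}\|f(r\,\cdot)\|_p<\infty$. Let $d$ be the distance to $\partial\Omega$, let $M$ be the Hardy–Littlewood maximal operator for Euclidean balls on $\partial\Omega$, and put $M_tg=(M|g|^t)^{1/t}$.

On a convex domain the harmonic measure at $w$ has density $\lesssim d(w)|w-\xi|^{-2n}$. This follows from the Green function bound [7, Theorem 3.3] and [1]. Since $|g|^t$ is subharmonic, for $g$ holomorphic near $K$ and $t>0$ we get
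$$|g(w)|\lesssim\big(1+|z-w|/d(w)\big)^{(2n-1)/t}M_tg(z),\qquad w\in\Omega,\ z\in\partial\Omega. \tag{2.4}$$
Thus the $H^p$ quasinorm is equivalent to the $L^p$ quasinorm of the nontangential maximal function. Boundary values exist almost everywhere [1, 9], and $\|f\|_{H^p}\asymp\|f\|_p$ for $f\in H^p$. On smooth domains these are the usual Hardy spaces.

Let $\Gamma(z)=\{w\in\Omega:|w-z|<\beta d(w)\}$ with $\beta$ large. For $g\in H(\Omega)$ and $0<p<\infty$, Dahlberg's area theorem for Lipschitz domains [2] gives
$$\|g\|_{H^p}\asymp|g(0)|+\|Sg\|_p,\qquad Sg(z)^2=\int_{\Gamma(z)}|\nabla g|^2d^{\,2-2n}. \tag{2.5}$$

### 2.2. The scale of spaces

Let $X$ be either $L^p(\partial\Omega;\ell^q)$ with $0<p<\infty$, $0<q\le\infty$, or $\ell^q(L^p(\partial\Omega))$ with $0<p,q\le\infty$. The maps
$$\{g_k\}\mapsto\{M_tg_k\}\quad(t<\min(p,q)),\qquad \{g_k\}\mapsto\Big\{\sum_j2^{-\varepsilon|j-k|}|g_j|\Big\}\quad(\varepsilon>0) \tag{2.6}$$
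are bounded on $X$. For the first this is the Fefferman–Stein theorem [6]. The second is elementary.

Put $r_k=1-2^{-k}$ and $\nabla_mf=\sum_{|\alpha|\le m}|\partial^\alpha f|$. For $s>0$ and $m=\lfloor s\rfloor+1$, let $A^s(X)$ be the space of $f\in H(\Omega)$ with
$$\|f\|_{A^s}=\big\|\{2^{k(s-m)}(\nabla_mf)(r_k\,\cdot)\}_{k\ge0}\big\|_X<\infty .$$
These are the holomorphic Triebel–Lizorkin and Besov spaces. For $X=\ell^\infty(L^\infty)$ we get the Hölder–Zygmund class.

Following Peetre [13], put
$$g^*_{N,a}(z)=\sup_{w\in(1-1/N)K}|g(w)|\,(1+N|z-w|)^{-a}.$$
Let $a\ge(2n-1)/t$. By (2.4), for polynomials $P$ and for $g\in H(\Omega)$,
$$P^*_{N,a}\lesssim M_tP,\qquad g^*_{2^k,a}\lesssim M_t[g(r_{k+1}\cdot)]\qquad\text{on }\partial\Omega. \tag{2.7}$$
Hence, for large $a$,
$$\big\|\{2^{k(s-m)}(\nabla_mf)^*_{2^k,a}\}\big\|_X\lesssim\|f\|_{A^s},\qquad \|f\|_{r_kK}\lesssim2^{Ck}\|f\|_{A^s}. \tag{2.8}$$
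The second estimate and Fatou's lemma show that $A^s(X)$ is complete.

**Lemma 2.2.** *For $0<p<\infty$ and $l\in\mathbb N$ we have $H^l_p(\Omega)=A^l(L^p(\ell^2))$.*

*Proof.* Use the mean value inequality on the balls $r_kz+2^{-k-2}B$, and split $\Gamma(z)$ into its parts in $r_kK\setminus r_{k-1}K$. This gives
$$\sum_k4^{-k}|\nabla g(r_kz)|^2\lesssim Sg(z)^2\lesssim\sum_k4^{-k}(\nabla g)^*_{2^k,a}(z)^2 .$$
Now apply (2.5)–(2.7) to $g=\partial^\alpha f$, $|\alpha|\le l$. ∎

## 3. Cauchy–Leray–Fantappiè formula

We need a representation by exponentials whose constants do not depend on the shape of the convex set.

**Lemma 3.1.** *Let $L$ be compact and convex, and let $\delta>0$. To each $f$ holomorphic near $L+\delta B$ one can assign, linearly, a measure $\mu_f$ on $\mathbb C^n$ such that*
$$f(z)=\int e^{\langle z,\zeta\rangle}d\mu_f(\zeta),\qquad z\in L+\tfrac\delta5B,$$
$$\int e^{h_L(\zeta)+\delta|\zeta|/5}\,|d\mu_f|\le C(n)\,(1+\operatorname{diam}L/\delta)^{2n}\|f\|_{L+\delta B}.$$

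*Proof.* By scaling, let $\delta=1$. Let $\rho$ be the mollification of $\operatorname{dist}(\cdot,L)$ at scale $1/10$. It is convex, and its first and second derivatives are bounded by $C(n)$. The domain $G=\{\rho<1/2\}$ is smooth, convex and relatively compact in the interior of $L+B$.

For $\xi\in\partial G$ put $\eta=2\partial\rho(\xi)$. If $z\in L+\frac15B$, then $\operatorname{Re}\langle\xi-z,\eta\rangle\ge\rho(\xi)-\rho(z)\ge1/5$. The Cauchy–Leray–Fantappiè formula [14] gives
$$f(z)=\int_{\partial G}\frac{f(\xi)\,dS(\xi)}{\langle\xi-z,\eta\rangle^n}=\int_{\partial G}\int_0^\infty e^{\langle z,t\eta\rangle}\,f(\xi)e^{-t\langle\xi,\eta\rangle}\frac{t^{n-1}dt}{(n-1)!}\,dS(\xi),$$
where $dS=(\pi i)^{-n}\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}$. The total variation of $dS$ is at most $C(n)(1+\operatorname{diam}L)^{2n-1}$. Define $\mu_f$ by the substitution $\zeta=t\eta$. ∎

Let $g$ be entire with $|g|\le e^{h_L}$. By the Pólya–Ehrenpreis–Martineau theorem [8, Theorem 4.5.3], for every neighbourhood of $L$ there is a measure $\lambda$ compactly supported in it with $g(\zeta)=\int e^{\langle z,\zeta\rangle}d\lambda(z)$. Put $[g,f]=\int f\,d\lambda$. This does not depend on $\lambda$, because polynomials are dense among the holomorphic functions on a convex open set. Fubini's theorem and Lemma 3.1 give
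$$[g,f]=\int g\,d\mu_f,\qquad |[g,f]|\le C(n)\,(1+\operatorname{diam}L/\delta)^{2n}\|f\|_{L+\delta B}. \tag{3.1}$$

## 4. The method of holomorphic cut-off functions

In this section $\Omega$ satisfies (LD). Put
$$\varepsilon_j=\exp(-2^{j/2}),\qquad\theta_j=\theta(\varepsilon_j)+j^{-2},\qquad S_j=2^j\theta_j^{-2}\varepsilon_j^{-1}.$$
By (LD) and the monotonicity of $\theta$, we have $\sum\theta_j<\infty$. Also $\log S_j\lesssim2^{j/2}$.

### 4.1. A single cut-off

**Lemma 4.1.** *There are $C_1\ge1$ and $A\ge2$ with the following property. Put $\Lambda_j=\exp(C_12^j)$. For all large $j$ and all $\varrho\in[1,2]$ there is an entire function $q(z,\zeta)$ on $\mathbb C^{2n}$ such that, for $z\in K$,*
$$|q|\le\Lambda_j\,e^{S_jE-2h}\quad\text{for all }\zeta,$$
$$|q-\mathbf 1_{\{\tau<\varrho\}}|\le\Lambda_j^{-6}e^{S_jE-2h}\quad\text{if }|\tau(\zeta)-\varrho|\ge A\theta_j .$$
*On each compact subset of $\mathbb C^{2n}$ we have $|q|\le e^{CS_j}$, with $C$ independent of $j$ and $\varrho$.*

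*Proof.* Put $\lambda=2^j\theta_j^{-2}$ and $R=S_j/\varrho$. Consider the plurisubharmonic function
$$u=R\,h_{L_{\varepsilon_j}}+\lambda\big(1+\log(\tau/\varrho)\big).$$
With $x=\tau/\varrho$, (2.3) gives
$$-\lambda\theta_j^2x\le u-Rh-\lambda(1+\log x-x)\le0 .$$
Hence $u\ge Rh-3\cdot2^j$ on the shell $|\tau-\varrho|\le\theta_j$. Since $\lambda$ is large, we also have, everywhere,
$$(1+|\zeta|^2)e^u\lesssim e^Y,\qquad Y=(R-2)h-c\lambda\min\big(|\tau-\varrho|^2,|\tau-\varrho|\big).$$
The Lipschitz constant of $Y$ is $O(R)$.

Take a smooth $\chi(\zeta)$ with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1/\theta_j$, equal to $1$ for $\tau\le\varrho-\theta_j$ and to $0$ for $\tau\ge\varrho+\theta_j$. Let $v_z$ be the solution of
$$\bar\partial_\zeta v_z=e^{R\langle z,\zeta\rangle}\bar\partial\chi$$
that minimizes the left side of (2.2). The solution operator is linear and bounded, so $v_z$ depends holomorphically on $z$. Therefore
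$$G=\chi e^{R\langle z,\zeta\rangle}-v_z,\qquad q=e^{-R\langle z,\zeta\rangle}G$$
are entire in $(z,\zeta)$.

For $z\in K$ the right side of (2.2) is at most $e^{C2^j}$. Since $\log R\lesssim2^{j/2}$, the mean of $|v_z|$ over $\zeta+R^{-1}B$ is at most $e^{C2^j+Y(\zeta)}$. The mean value inequality for $G$ gives the first estimate and fixes $C_1$.

If $|\tau(\zeta)-\varrho|\ge A\theta_j$, then $\chi$ is constant on this ball and $v_z$ is holomorphic there. Moreover $Y(\zeta)\le(R-2)h(\zeta)-cA^22^j$ once $A\theta_j\le1$. A large $A$ gives the second estimate.

For $z$ in a compact set, the right side of (2.2) is at most $e^{CR}$. This gives the last claim. ∎

### 4.2. Iteration

The function $q$ may be large near the shell. We remove this loss by placing each new shell where the previous function is already very close to $0$ or $1$.

**Lemma 4.2.** *There are entire functions $\phi_j(z,\zeta)$, $j\ge j_0$, and increasing numbers $R_j$ with $2\le R_j\le\exp(C2^{j/2})$ such that the following holds. Put $W_j=e^{R_jE-2h}$ and $\phi_{j_0-1}=0$. Then*

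- (a) *$|\phi_j-\phi_{j-1}|\lesssim e^{-2^j}W_j$ for $z\in K$ and all $\zeta$;*
- (b) *for $z\in K$, $|\phi_j-1|\le e^{-2^j}W_j$ if $\tau\le1$, and $|\phi_j|\le e^{-2^j}W_j$ if $\tau\ge2$;*
- (c) *$|\phi_j|\le e^{CR_j}$ on each compact set, with $C$ independent of $j$.*

*Proof.* Choose $j_0$ so large that $b_j=2A\sum_{i=j_0}^j\theta_i\le1/2$ for all $j$. Put $R_j=\sum_{i=j_0}^jS_i$. Let $q_j^\pm$ be given by Lemma 4.1 with $\varrho=\frac32\pm(b_j-A\theta_j)$. Define
$$\phi_{j_0}=q_{j_0}^+,\qquad\phi_j=q_j^-(1-\phi_{j-1})+q_j^+\phi_{j-1}.$$
Property (c) follows at once. We prove by induction that, for $z\in K$,
$$|\phi_j|\le\Lambda_jW_j,\qquad\text{and}\qquad|\phi_j-\mathbf 1_{\{\tau<3/2\}}|\le\Lambda_j^{-4}W_j\ \text{ if }|\tau-\tfrac32|\ge b_j. \tag{4.1}$$
This holds for $j_0$. Below we use $E\ge0$, $h\ge0$ and $\Lambda_j=\Lambda_{j-1}^2$.

Where $|\tau-\frac32|\ge b_j$, both $q_j^\pm$ are close to the same constant $\mathbf 1_{\{\tau<3/2\}}$. So $\phi_j$ differs from it by at most $3\Lambda_j^{-6}\Lambda_{j-1}W_j\le\Lambda_j^{-4}W_j$.

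Next,
$$\phi_j-\phi_{j-1}=q_j^-(1-\phi_{j-1})-(1-q_j^+)\phi_{j-1}.$$
If $\tau\le\frac32-b_{j-1}$, the first product is at most $\Lambda_j\Lambda_{j-1}^{-4}W_j$ by (4.1). Otherwise it is at most $2\Lambda_j^{-6}\Lambda_{j-1}W_j$ by Lemma 4.1. If $\tau\ge\frac32+b_{j-1}$, the second product is at most $2\Lambda_j\Lambda_{j-1}^{-4}W_j$. Otherwise it is at most $\Lambda_j^{-6}\Lambda_{j-1}W_j$.

Thus $|\phi_j-\phi_{j-1}|\le3\Lambda_j^{-1}W_j$. This completes the induction and proves (a) and (b). ∎

### 4.3. Localized polynomial operators

**Theorem 4.3.** *There are $b,c_0>0$ and, for all large $N$, linear maps $T_N:H(\Omega)\to\mathcal P_{bN}$ such that for every $a\ge0$*
$$|T_Nf(z)|\le C_a\,f^*_{N,a}(z),\qquad z\in K. \tag{4.2}$$
*Moreover, with $\ell=(\log N)^{3/2}$, every polynomial $P$ satisfies*
$$\|T_NP-P\|_K\le Ce^{-c_0\ell}\,\|P\|_{K+(\ell/N)B}. \tag{4.3}$$

*Proof.* Let $J$ be the least integer with $2^J\ge\ell$. Then $R_J\le\exp(C(\log N)^{3/4})\le N$. Put $g_j(z,\zeta)=e^{\langle z,\zeta\rangle}\phi_j(z,\zeta/N)$. For $z\in K$ and $j\le J$,
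$$|e^{\langle z,\zeta\rangle}|\,W_j(z,\zeta/N)=e^{h_{K_j}(\zeta)},\qquad K_j=\Big(1-\frac{R_j}N\Big)z+\frac{R_j-2}NK\subset\Big(1-\frac2N\Big)K .$$
The set $K_j+N^{-1}B$ lies in $(1-1/N)K$ and within distance $CR_j/N$ of $z$.

Define $U_Nf(z)=[g_J(z,\cdot),f]$. Apply (3.1) to each $g_j-g_{j-1}$, with $L=K_j$ and $\delta=1/N$. By Lemma 4.2(a),
$$|U_Nf(z)|\lesssim\sum_je^{-2^j}R_j^{2n+a}\,f^*_{N,a}(z)\lesssim f^*_{N,a}(z).$$

Now take $\mu_f$ for $L=(1-2/N)K$ and $\delta=1/N$, so that $U_Nf(z)=\int g_J(z,\zeta)\,d\mu_f(\zeta)$. Let $F(z)$ be the part of this integral over $\{\tau\le2N\}$, and write $\|f\|'=\|f\|_{(1-1/N)K}$. By Lemma 4.2(b),
$$\|U_Nf-F\|_K\lesssim e^{-\ell}N^{2n}\|f\|' .$$
By Lemma 4.2(c), $F$ is entire and $|F|\le e^{CN}\|f\|'$ on the ball of radius $3\max_K|z|$. Let $T_Nf$ be the Taylor polynomial of $F$ at $0$ of degree $\lfloor bN\rfloor$, with $b$ large. Then
$$\|T_Nf-U_Nf\|_K\lesssim e^{-\ell}N^{2n}\|f\|' .$$
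Since $\|f\|'\lesssim N^af^*_{N,a}(z)$, this proves (4.2).

For (4.3) take $\mu_P$ for $L=K$ and $\delta=\ell/N$. Then
$$U_NP(z)-P(z)=\int\big(g_J-e^{\langle z,\zeta\rangle}\big)\,d\mu_P .$$
On $\{\tau\le N\}$ the integrand is at most $e^{-\ell}e^h$. Elsewhere $|\zeta|\gtrsim N$, and the integrand is $\lesssim e^h\le e^{-c\ell}e^{h+\delta|\zeta|/5}$. Lemma 3.1 gives (4.3). ∎

## 5. Constructive description of Hardy–Sobolev spaces

For $f\in\bigcup_{t>0}H^t(\Omega)$ consider the condition
$$\text{there are }P_k\in\mathcal P_{2^k}\text{ with }\{2^{ks}(f-P_k)\}_{k\ge0}\in X. \tag{5.1}$$
For $X=L^p(\ell^2)$ and $s=l$ this is (1.1), and $A^s(X)=H^l_p(\Omega)$ by Lemma 2.2.

**Theorem 5.1.** *Let $\Omega$ be a bounded convex domain satisfying (LD). Let $s>0$, and let $X$ be as in Section 2.2.*

1. *Every $f\in A^s(X)$ belongs to $H^p(\Omega)$ and satisfies (5.1).*
2. *Condition (5.1) implies $f\in A^s(X)$ if and only if (B) holds.*
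3. *Condition (D) implies (B).*

*In particular, under (D), condition (1.1) describes $H^l_p(\Omega)$ for all $0<p<\infty$ and $l\in\mathbb N$.*

*Proof. Part 1.* For $k\ge k_0$ put $Q_k=(T_{2^{k+1}}-T_{2^k})f$. Fix $z\in\partial\Omega$, and let $\pi$ be the Taylor polynomial of $f$ of degree $m-1$ at $r_kz$. Taylor's formula in the convex set $r_{k+1}K$ gives
$$(f-\pi)^*_{2^{k+1},a+m}(z)\lesssim2^{-km}(\nabla_mf)^*_{2^{k+1},a}(z).$$
Also $\|\pi\|_{K+B}\lesssim(\nabla_mf)^*_{2^{k+1},a}(z)$. Applying (4.2) to $f-\pi$ and (4.3) to $\pi$, we get
$$|Q_k(z)|\lesssim2^{-km}(\nabla_mf)^*_{2^{k+1},a}(z).$$
By (2.8), $\|\{2^{ks}Q_k\}\|_X\lesssim\|f\|_{A^s}$. In particular $T_{2^k}f$ converges in $H^p$.

The limit is $f$. Indeed, fix $w\in\Omega$. By the growth bound in (2.8), $(f-f(w))^*_{2^k,a}(w)\to0$ for large $a$, and $T_{2^k}1\to1$ by (4.3).

Thus $f\in H^p$ and $f-T_{2^k}f=\sum_{j\ge k}Q_j$. By (2.6),
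$$\big\|\{2^{ks}(f-T_{2^k}f)\}_{k\ge k_0}\big\|_X\lesssim\|f\|_{A^s}. \tag{5.2}$$
Fix $i$ with $2^i\ge b$. Take $P_k=T_{2^{k-i}}f$ for $k\ge k_0+i$, and $P_k=0$ otherwise.

*Part 2, sufficiency of (B).* Let $P\in\mathcal P_{2^j}$ and $N=2^{j+i}$, with $i$ large and fixed. By (2.1) and (4.3),
$$\|T_NP-P\|_K\le Ce^{-c_0\ell/2}\|P\|_K\le\tfrac12\|P\|_K .$$
Together with (4.2), this first gives $\|P\|_K\lesssim\|P\|_{(1-1/N)K}\lesssim N^aP^*_{N,a}(z)$, and then
$$|P(z)|\lesssim P^*_{N,a}(z),\qquad z\in K .$$

If $k\ge j$, apply this to $\partial^\alpha P$ at the point $r_kz$. Then use Cauchy's inequality $(\partial^\alpha P)^*_{N,a}\lesssim N^{|\alpha|}P^*_{2N,a}$ and (2.7). If $k<j$, Cauchy's inequality and (2.7) suffice. In both cases
$$(\nabla_mP)(r_kz)\lesssim2^{m\min(j,k)}M_tP(z),\qquad z\in\partial\Omega .$$

Now assume (5.1), and put $Q_0=P_0$, $Q_j=P_j-P_{j-1}$. Then $\{2^{js}Q_j\}\in X$. The series $\sum Q_j$ converges to $f$ in some Hardy space, hence locally uniformly. Therefore
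$$2^{k(s-m)}(\nabla_mf)(r_kz)\lesssim\sum_j2^{-\min(s,m-s)|j-k|}M_t(2^{js}Q_j)(z),$$
and $f\in A^s(X)$ by (2.6).

*Part 2, necessity of (B).* Suppose (5.1) implies $f\in A^s(X)$, and put $t=\min(1,p,q)$. Consider the complete space of sequences $Q_k\in\mathcal P_{2^k}$ with $\sum(2^{ks}\|Q_k\|_p)^t<\infty$. Their sums satisfy (5.1). By the closed graph theorem,
$$\|P\|_{A^s}\lesssim2^{js}\|P\|_p,\qquad P\in\mathcal P_{2^j}.$$
So (5.2) gives $\|P-T_{2^k}P\|_p\lesssim2^{(j-k)s}\|P\|_p$. Take $k=j+i$ with $i$ large and fixed. By (4.2) and (2.7),
$$\|P\|_p\lesssim\|T_{2^k}P\|_p\lesssim\|P(r_{j+i+1}\cdot)\|_p .$$

Given $\delta>0$, iterate this inequality $O(1+2^j\delta)$ times to pass to a dilation by a factor at least $e^{2\delta}$. By (2.4),
$$\|P\|_{e^\delta K}\le C_\delta\,e^{C2^j\delta}\|P\|_K,$$
with $C$ independent of $\delta$. Applying this to high powers of $P$ and taking roots removes $C_\delta$. Since $K+\delta B\subset e^\delta K$, we obtain (2.1).

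*Part 3.* Let $P\in\mathcal P_N$ with $\|P\|_K=1$, and put $\mathcal M(t)=\log\|P\|_{K+tD}$. For small $t$ put $\vartheta=\theta(\sqrt t)+\sqrt t$ and $r=t/\vartheta$. Then $r\le\sqrt t$, so $\theta(r)\le\vartheta$, and
$$L_r+rD\subset K,\qquad K+tD\subset L_r+(1+\vartheta+\vartheta^2)rD,\qquad L_r+(1+2\vartheta)rD\subset K+2tD .$$
By the three circles theorem, $\log\|P\|_{L_r+yD}$ is convex in $\log y$. Hence
$$\mathcal M(t)\le\frac{\log(1+\vartheta+\vartheta^2)}{\log(1+2\vartheta)}\,\mathcal M(2t)\le\frac{1+C\vartheta}2\,\mathcal M(2t).$$
By (D), the sum of $\vartheta$ over $t=2^{-k}$ is finite. For $t$ bounded below we have $\mathcal M(t)\lesssim Nt$, because $B\subset K$. So $\mathcal M(t)\lesssim Nt$ for all $t$, which is (2.1). ∎

**Theorem 5.2.** *Let $\omega$ be a concave modulus of continuity with $\int_0\omega(t)\,dt/t=\infty$. There is a bounded convex domain whose normal has modulus of continuity $O(\omega)$ and on which, for every $s$ and $X$, condition (5.1) does not imply $f\in A^s(X)$.*

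*Proof.* Replace $\omega$ by $\min(\omega,\omega_0)$, where $\omega_0(t)=1/\log(e^2/\min(t,1))$. The integral still diverges. Indeed, either $\omega\le\omega_0$ near $0$, or $\omega(t)\ge\omega_0(t)$ for arbitrarily small $t$, and then each interval $[t,\sqrt t]$ contributes at least a fixed amount.

Put $\Phi(y)=\int_0^{|y|}\omega$ and
$$\Omega=\{\operatorname{Re}z_1+\Phi(\operatorname{Im}z_1)+|z|^2<0\}.$$
This domain satisfies (LD) by Lemma 2.1, so it suffices to disprove (B).

Let $g$ be the Green function, with pole at infinity, of the complement of the projection $K_1$ of $K$ to the $z_1$-plane. Condition (B) would give $g(t)\lesssim t$ for $t>0$. At each of its boundary points, $K_1$ lies in a tangent disc of fixed radius. Hence $g(iy)\gtrsim\operatorname{dist}(iy,K_1)\gtrsim y\,\omega(y)$ for $0<y<1$. Since $g$ is positive and harmonic in the right half-plane,
$$\frac{g(t)}t\ge\frac1\pi\int\frac{g(iy)\,dy}{t^2+y^2}\gtrsim\int_t^1\frac{\omega(y)}y\,dy\to\infty\qquad(t\to0).\qquad∎$$

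**Theorem 5.3.** *There is a bounded, strictly starlike, pseudoconvex domain $\Omega\subset\mathbb C^2$ with $C^\infty$ boundary and the following properties.*

1. *$V_K\asymp\operatorname{dist}(\cdot,K)$ on bounded sets. In particular, $K$ is polynomially convex and satisfies (B).*
2. *For every $p\in(2,\infty)$ and $l\in\mathbb N$ there is $f\in H(\Omega)\cap C^l(K)$ with*
$$\sup_NN^l\inf_{P\in\mathcal P_N}\|f-P\|_p=\infty .$$

*Such an $f$ belongs to $H^l_p(\Omega)$ and does not satisfy (1.1).*

## Appendix A. A pseudoconvex domain on which the description fails

Here we prove Theorem 5.3. Along a spiral in the boundary, the frequency of a holomorphic function doubles at each turn. Many small strictly pseudoconvex spots keep $V_K$ under control, but they are nearly removable for $L^p$ functions when $p>2$.

### A.1. The domain

For $Z=(z_1,z_2)$ with $z_1\ne0$ we use the local coordinates $z=x+iy$ and $w$ given by
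$$z_1=e^{2\pi iz},\qquad w=z_1z_2-1 .$$
Fix $\vartheta\in C_c^\infty(-\frac1{10},\frac1{10})$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-\frac1{20},\frac1{20}]$. The function $\rho_0=\operatorname{Re}(2^{iy\vartheta(y)}w)$ is smooth on $\mathbb C^2$.

On the ball $|Z|^2\le2$ we have $|1+w|^2\le1-(1-|z_1|^2)^2$. Also $|y\vartheta(y)|<|1-|z_1|^2|$ for $y\ne0$. Hence $\rho_0<0$ on this ball, except on the circle $\{y=0,\ w=0\}$. On that circle the radial derivative of $\rho_0$ is positive.

Put $U_t=\{|y|<t,\ |w|<t\}$. Choose small $y_0$, then $c_1$, then $y_1<y_0$, so that:

- the radial derivative of $\rho_0$ is positive on $\overline{U_{2y_0}}$;
- $\rho_0\le-3c_1$ on $\{|Z|^2\le2+3c_1\}\setminus U_{y_0}$;
- $U_{y_1}\subset\{|Z|^2<2+c_1\}$.

In Section A.2 we construct a smooth subharmonic function $\varphi$ on $|y|<1$ with $\varphi(z+1)=2\varphi(z)$. The periodic function $\psi=2^{-x}\varphi$ can be made arbitrarily small in $C^2(\{|y|\le\frac12\})$. Define
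$$\rho_1=\rho_0+\vartheta\psi,\qquad\rho=\rho_1+\chi(|Z|^2),\qquad\Omega=\{\rho<0\}.$$
Here $\chi(t)=e^{At}\chi_0(t-2-c_1)$, the constant $A$ is large, and $\chi_0\ge0$ is smooth, convex and positive exactly on $(0,\infty)$. Then $\chi''\ge A\chi'\ge A^2\chi$, and $\rho>1$ for $|Z|^2\ge2+2c_1$.

Denote the Levi form by $\mathcal L$. On $U_{2y_0}$ we have $2^x\rho_1=\operatorname{Re}(2^zw)+\varphi$. There $2^x\chi(|Z|^2)$ is plurisubharmonic, since the mixed term in its Levi form is absorbed by $\chi''\ge A\chi'$. On $\{|\rho|\le c_1\}\setminus U_{y_0}$ we have $\chi\ge c_1$, so $\chi'\ge Ac_1$. Thus
$$\mathcal L(2^x\rho)\ge\tfrac14\Delta\varphi\,|dz|^2\ \text{ on }U_{2y_0},\qquad\mathcal L\rho\ge|dZ|^2\ \text{ on }\{|\rho|\le c_1\}\setminus U_{y_0}. \tag{A.1}$$
On both sets the radial derivative of $\rho$ is positive. So $\Omega$ is smooth, pseudoconvex and strictly starlike.

### A.2. The potential

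Put $Y(x)=y_12^{-x}$ and $\gamma=\{x+iY(x):x\ge1\}$. Let $\gamma_j$ be the part of $\gamma$ over $[j,j+1]$. For widths $t_j$, set
$$R_j=\{j-1\le x\le j+3,\ |y-Y(x)|\le t_j\},\qquad R_j^\circ=\bigcup_{|t|\le t_j/2}(\gamma_j+it).$$

Fix a large $j_1$, and put $\nu_{j_1-1}=4^{j_1}$ and $\delta_{j_1-1}=e^{-(j_1+2)^2}$. For $j\ge j_1$ make the following choices in order.

1. Put $t_j=2^{-\nu_{j-1}}/200$.
2. Choose a positive $\delta_j\le\min(\delta_{j-1}/2,\,e^{-(j+3)^2})$ such that every $g$ holomorphic inside $R_j$ satisfies
$$\|g\|_{L^1(R_j)}\le4^j,\quad\int_{\gamma_{j+1}}|g|\,dx\le2\delta_j\quad\Longrightarrow\quad\|g\|_{R_j^\circ}\le\delta_{j-1}/2. \tag{A.2}$$
This is possible by Montel's theorem and uniqueness.
3. Choose an integer $\nu_j>\max(\nu_{j-1},4^{j+1})$ with $8^j2^{-\nu_j}\le\delta_jt_j$.

For $\nu\ge\nu_{j_1-1}$ define $j(\nu)$ by $\nu_{j(\nu)-1}\le\nu<\nu_{j(\nu)}$. Let $\mathcal A_\nu$ consist of the points of $2^{-\nu}(\mathbb Z+i\mathbb Z)$ with $|y|\le\frac1{10}$ whose distance to $(\gamma\cup R_{j(\nu)})+\mathbb Z$ exceeds $2^{-\nu}/100$.

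The discs of radius $\varrho_\nu=2^{-\nu^2}$ about these points are the *holes of generation $\nu$*. By construction, the doubled holes of generations $\nu<\nu_j$ do not meet $R_j$.

Let $b_a$ be a conformal map of the strip $|y|<1$ onto the unit disc with $b_a(a)=0$. Let $\beta$ be a smooth radial probability density, positive exactly on the open unit disc, and put $\beta_r=r^{-2}\beta(\cdot/r)$. Define
$$\varphi=\sum_\nu\varphi_\nu,\qquad\varphi_\nu(z)=\sum_{a\in\mathcal A_\nu}m_{\nu,a}\int\log|b_\zeta(z)|\,\beta_{\varrho_\nu}(\zeta-a)\,dA(\zeta),\qquad m_{\nu,a}=2^{\lfloor\operatorname{Re}a\rfloor-\nu^3}.$$
The Green function of the strip decays like $e^{-\pi|x|/2}$, and $e^{\pi/2}>2$. So on $|y|\le\frac12$,
$$|\nabla^k\varphi_\nu|\le C_k\,2^x\,2^{-\nu^3}4^\nu\nu^2\varrho_\nu^{-k},\qquad k\ge0. \tag{A.3}$$
For large $j_1$, the function $\varphi$ has the properties required in Section A.1.

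### A.3. The extremal function

The bound $V_K\lesssim\operatorname{dist}(\cdot,K)$ follows from the interior ball condition. For the opposite bound we need two auxiliary families of functions. Put
$$R'_j=\{j-2\le x\le j+4,\ |y/Y(x)-1|\le\tfrac1{10}\}.$$

*The functions $\Pi_\nu$.* Every point with $|y|\le2y_0$ outside $R'_{j(\nu)}+\mathbb Z$ is within $10\cdot2^{-\nu}$ of $\mathcal A_\nu$. Indeed, such a point is at distance more than $20\cdot2^{-\nu}$ from $R_{j(\nu)}+\mathbb Z$. On a vertical line the heights of $\gamma+\mathbb Z$ form a geometric progression with ratio $2$. So $\gamma+\mathbb Z$ cannot exclude four consecutive lattice points of a column.

Let $\Pi_\nu$ be $\nu^{-2}$ times the sum, over $a\in\mathcal A_\nu$, of the logarithmic potentials of $(\beta_{20\cdot2^{-\nu}}-\beta_{\varrho_\nu})(\cdot-a)$. Each potential is $O(\nu^2)$ and is supported within $20\cdot2^{-\nu}$ of $a$. Hence $\Pi_\nu$ is periodic, $|\Pi_\nu|\lesssim1$ and $\|\Pi_\nu\|_{C^2}\lesssim4^{\nu^2}$. For $|y|\le2y_0$,
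$$\Delta\Pi_\nu\ge c\,\nu^{-2}4^\nu\big(1-\mathbf 1_{R'_{j(\nu)}+\mathbb Z}\big)-C\,2^{\nu^3}2^{-x}\Delta\varphi. \tag{A.4}$$

*The functions $\kappa_j$.* The integer translates of the ribbon $\{x\ge2,\ |y/Y(x)-1|\le\frac14\}$ are disjoint. On the ribbon put
$$\log_2\kappa_j=-g_1(y/Y(x))\,g_2(x)\,g_3(x-j).$$
The functions $g_i$ are smooth, bounded and nonnegative, and:

- $g_1=1$ on $[0.9,1.1]$, with support in $(\frac34,\frac54)$;
- $g_2=0$ for $x\le2$ and $g_2=1$ for $x\ge3$;
- $g_3$ is nonincreasing, is constant for $t\le-3$, equals $5-t$ on $[-2,4]$, and vanishes for $t\ge6$.

Extend $\kappa_j$ periodically, and by $1$ elsewhere. Then $c\le\kappa_{j+1}\le\kappa_j\le1$ and $\|\kappa_j\|_{C^2}\lesssim4^j$. The function $2^{-x}\kappa_j$ is constant on each translate of $R'_j$.

*A barrier at one scale.* For large $k$ put
$$\epsilon_k=2^{-k},\qquad\nu=\lfloor k^{1/4}\rfloor,\qquad\kappa^{(k)}=\kappa_{j(\nu)},\qquad S=\kappa^{(k)}\rho .$$
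Then $\|\kappa^{(k)}\|_{C^2}\lesssim k$. We claim that
$$v_k=S+k^{-2}\big(S^2/\epsilon_k+\epsilon_k\Pi_\nu-C\epsilon_k\big)$$
is plurisubharmonic on $\{|\rho|<2\epsilon_k\}$.

Locally write $S=a\,r$. In $U_{2y_0}$ take $r=2^x\rho$, with a branch $|x|\le1$, and elsewhere take $r=\rho$. Since $\partial r=(\partial S-r\,\partial a)/a$,
$$\mathcal LS\ge a\,\mathcal Lr-Ck|dZ||\partial S|-Ck^2\epsilon_k|dZ|^2 .$$
The term $2k^{-2}|\partial S|^2/\epsilon_k$ coming from $S^2$ absorbs the mixed term, so
$$\mathcal L\big(S+k^{-2}S^2/\epsilon_k\big)\ge c\,\mathcal Lr-Ck^4\epsilon_k|dZ|^2 .$$
In $U_{2y_0}$ we may replace $|dZ|$ by $|dz|$, because $a$ depends only on $z$. The negative term is absent there over $R'_{j(\nu)}+\mathbb Z$. The claim now follows from (A.1) and (A.4), since $\nu^{-2}4^\nu/k^6\to\infty$ and $\epsilon_k2^{\nu^3}\to0$.

*Gluing.* Choose $C$ so that $S-C'k^{-2}\epsilon_k\le v_k\le S$. Put $u_k=(1+C''/k)\max(v_k,0)$, and extend it by zero to $K$. Since $c\le\kappa^{(k)}\le\kappa^{(k-1)}$, a large $C''$ gives $u_k<u_{k-1}$ on $\{\rho=\epsilon_k\}$ for all $k>k_0$. Therefore
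$$u=\max\{u_k:k\ge k_0,\ \rho<\epsilon_k\}$$
is continuous and plurisubharmonic near $K$, and $u\asymp\max(\rho,0)$.

Suppose $u$ is defined near $t^2K$, where $t>1$. For large $C$, the function $\max(u,Cu(\cdot/t))$ continues as $Cu(\cdot/t)$ to a neighbourhood of $t^3K$. It equals $u$ near $K$ and is positive off $K$. Repeat this until a large ball is covered, and then continue in the same way by a multiple of $\log(|Z|/3)$.

The Siciak–Zakharyuta theorem [10] identifies $V_K$ with the supremum of the plurisubharmonic functions that are $\le0$ on $K$ and $\le\log|Z|+O(1)$ at infinity. So $u\lesssim V_K$, which proves part 1.

### A.4. Test functions

Let $\nu\to\infty$ and put $N=2^{\nu^3+\nu^2}$. The numbers $Nm_{\nu',a}$ are integers when $\nu'\le\nu$ and $\operatorname{Re}a\ge-\nu^2$. Hence on the half-strip $x>-\nu^2$ there is a holomorphic function $\mathcal B_N$ with
$$\log|\mathcal B_N|=N\sum_{\nu'\le\nu}\sum_{a\in\mathcal A_{\nu'}}m_{\nu',a}\log|b_a| .$$
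Put $e_N(z,w)=\mathcal B_N(z)\exp(N2^zw)$. By (A.3), $N\sum_{\nu'>\nu}|\varphi_{\nu'}|\to0$ uniformly for $|x|<\nu^2$, $|y|\le2y_0$. In this range,
$$|e_N|\lesssim\exp(N2^x\rho_1),\quad\text{with }\asymp\text{ outside the holes of generations }\le\nu. \tag{A.5}$$

Let $\chi_1\in C_c^\infty(U_{2y_0})$ equal $1$ on $U_{y_0}$. Let $\vartheta_\nu(x)$ be a cut-off with uniformly bounded derivatives, supported in $|x|\le\nu^2/2$ and equal to $1$ for $|x|\le\nu^2/2-1$. The function
$$F_N=\chi_1\sum_{\mu\in\mathbb Z}\vartheta_\nu(x+\mu)\,e^{-(z+\mu)^2}e_N(z+\mu,w)$$
is well defined on $\mathbb C^2$. By (A.5) and Cauchy's inequalities, $|\nabla^le_N|\lesssim(N2^x)^l$ where $\rho_1\le0$. So $\|F_N\|_{C^l(K)}\lesssim N^l$.

On $(1+N^{-2})\Omega$, the form $\bar\partial F_N$ and each of its derivatives are $O(N^{-k})$ for every $k$. Indeed, where $\vartheta_\nu'\ne0$ the Gaussian is $O(e^{-\nu^4/5})$, and where $d\chi_1\ne0$ we have $N2^x\rho_1\le-2c_12^{\nu^3}$.

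By (2.2) and interior elliptic estimates, there are functions $f_N$ holomorphic near $K$ with
$$\|f_N-F_N\|_K\to0,\qquad\|f_N\|_{C^l(K)}\le C_lN^l\quad(l\ge0). \tag{A.6}$$

### A.5. The lower bound

**Lemma A.1.** *For every $p\in(2,\infty)$ there is $c_p>0$ such that, for every $\Lambda\ge1$ and all sufficiently large $\nu$,*
$$\inf_{P\in\mathcal P_{\Lambda N}}\|f_N-P\|_p\ge c_p .$$

*Proof.* By (A.6) we may assume $\|P\|_p\lesssim1$, with a constant independent of $\Lambda$.

*Step 1: the component of frequency $N$.* Define $\varphi^*(z)$ by integrating $\varphi_x\,dy-\varphi_y\,dx$ along $\gamma$ up to abscissa $x$, and then vertically to $z$. Put $\Phi=\varphi+i\varphi^*$. Then
$$\varphi^*_y=\varphi_x,\qquad\varphi^*_x=-\varphi_y+\int_{Y(x)}^y\Delta\varphi\,dy .$$
So on $R_j$ we have $|\bar\partial\Phi|\le\|\Delta\varphi\|_{R_j}$ and $|\Phi|\lesssim2^x\|\psi\|_{C^1}$.

For $z\in R_j$ and real $|\eta|\le y_1/2$ put
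$$w(z,\eta)=2^{-z}(i\eta-\Phi(z)).$$
The point $(z,w(z,\eta))$ lies in $U_{y_1}$ and satisfies $\rho_1=0$, so it belongs to $\partial\Omega$. In these parameters $dx\,dy\,d\eta\asymp2^xd\sigma$.

Let $\varkappa$ be the product of standard cut-offs, one for each hole of generation $\le\nu$. Each vanishes on its hole and equals $1$ off the doubled hole. Fix $q\in C_c^\infty(-y_1/2,y_1/2)$ with $\int q=1$ and $|q^{(k)}|\le(Ck^2)^k$ for $k\ge1$. For $F$ holomorphic near $K$ put
$$G_F(z)=\varkappa(z)\int\frac F{e_N}\big(z,w(z,\eta)\big)\,q(\eta)\,d\eta .$$
Below, $j$ ranges over a finite set independent of $\nu$, so (A.5) applies.

On $(F/e_N)(z,w(z,\eta))$ we have $\partial_{\bar z}=i\Phi_{\bar z}\,\partial_\eta$. Integrating by parts gives
$$|G_F|\lesssim I_F,\qquad|\bar\partial G_F|\lesssim(|\nabla\varkappa|+|\bar\partial\Phi|)\,I_F,$$
where $I_F=\int_{|\eta|\le y_1/2}|F|\,d\eta$ satisfies $\|I_F\|_{L^p(R_j)}\lesssim2^j\|F\|_p$.

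Since $p>2$, we can choose $b<2$ with $1/a:=1/p+1/b<1$. Only generations $\ge\nu_j$ meet $R_j$. Hence
$$\big\||\nabla\varkappa|+|\bar\partial\Phi|\big\|_{L^b(R_j)}\lesssim2^j\sum_{\nu'\ge\nu_j}\Big(4^{\nu'}\varrho_{\nu'}^{2/b-1}+2^{-\nu'^3}\varrho_{\nu'}^{-2}\Big)\lesssim2^j2^{-\nu_j}.$$
By Hölder's inequality and the choice of $\nu_j$,
$$\|G_P\|_{L^p(R_j)}\lesssim2^j,\qquad\|\bar\partial G_P\|_{L^a(R_j)}\lesssim2^{-j}\delta_j. \tag{A.7}$$

*Step 2: propagation of smallness.* Let $g$ be the Cauchy transform of $\mathbf 1_{R_j}\bar\partial G_P$. The integral of $1/|z-\zeta|$ over an arc of $\gamma$ has only a logarithmic singularity in $\zeta$, and $a>1$. So $\int|g|\,dx\lesssim2^{-j}\delta_j$ over $\gamma_{j+1}$ and over every vertical translate of $\gamma_j$.

For $j\ge j_0=j_0(p)$ these integrals are at most $\delta_j$, and $\|G_P-g\|_{L^1(R_j)}\le4^j$ by (A.7). Applying (A.2) to the holomorphic function $G_P-g$, we obtain
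$$\int_{\gamma_{j+1}}|G_P|\,dx\le\delta_j\quad\Longrightarrow\quad\int_{\gamma_j+it}|G_P|\,dx\le\delta_{j-1}\quad(|t|\le t_j/2). \tag{A.8}$$

*Step 3: polynomials.* As a function of $\eta$, $e_N$ is a constant multiple of $e^{iN\eta}$. The point $(z,w(z,\eta))$ moves along a straight line in $\mathbb C^2$ with speed $\asymp2^{-x}$. So (B) gives an index $j^*>j_0$, depending on $\Lambda$, such that on $\gamma_{j^*+1}$
$$|\partial_\eta^kP|\le(N/4)^k\|P\|_K\qquad\text{for all }k .$$
Condition (B) also gives $\|P\|_K\lesssim(\Lambda N)^{3/p}\|P\|_p$.

Integrating by parts $k=\lfloor N^{1/3}\rfloor$ times, we find $|G_P|\lesssim2^{-k}\|P\|_K$ on $\gamma_{j^*+1}$. For large $\nu$ this is less than $\delta_{j^*}$. Now apply (A.8) for $j=j^*,j^*-1,\dots,j_0$. It shows that the mean of $|G_P|$ over $R^\circ_{j_0}$ is at most
$$\delta_{j_0-1}\le\tfrac14e^{-(j_0+1)^2}.$$

*Step 4: test functions.* Over $R_{j_0}^\circ$, the term of $F_N$ with index $\mu$ has frequency $2^\mu N$ in $\eta$ and amplitude $O(e^{-(x+\mu)^2})$. By (A.6) and the decay of the Fourier transform of $q$,
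$$G_{f_N}=\varkappa\,\big(e^{-z^2}+o(1)\big).$$
The doubled holes cover area $\lesssim2^{-\nu_{j_0}}\le8^{-j_0}t_{j_0}$ of $R^\circ_{j_0}$. So, if $j_0$ was taken large, the mean of $|G_{f_N}|$ over $R^\circ_{j_0}$ is at least $\frac12e^{-(j_0+1)^2}$ for large $\nu$.

Finally, $\|G_{f_N}-G_P\|_{L^p(R_{j_0})}\lesssim2^{j_0}\|f_N-P\|_p$, and $j_0$ does not depend on $\Lambda$. The lemma follows. ∎

*Proof of Theorem 5.3, part 2.* Suppose the assertion fails for some $p$ and $l$. Apply the uniform boundedness principle in $H(\Omega)\cap C^l(K)$, and then (A.6). This gives
$$\inf_{P\in\mathcal P_{\Lambda N}}\|f_N-P\|_p\lesssim(\Lambda N)^{-l}\|f_N\|_{C^l(K)}\lesssim\Lambda^{-l}.$$
For large $\Lambda$ this contradicts Lemma A.1. ∎
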